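# Saturated sheaves and stable ADHM data: a short proof of the Gammelgaard–Gyenge theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gammelgaard and Gyenge showed that framed torsion-free sheaves on the noncommutative surface $\mathbb P^2_I$ correspond bijectively to the points of a Nakajima quiver variety with the non-generic stability parameter $\theta_I$. We give a short proof. Each such sheaf has a unique saturated lift to an equivariant sheaf on $\mathbb P^2$, and a lift is saturated exactly when its ADHM datum is $\theta_I$-stable. The proof also removes the hypothesis that the framing is supported on $I$.

## 1. The theorem

Let $\Gamma\subset \mathrm{SL}_2(\mathbb C)$ be a finite group, acting on $L=\mathbb Cx\oplus\mathbb Cy$ and fixing $z$. It acts on $\mathbb P^2=\operatorname{Proj}\mathbb C[x,y,z]$, preserving the line $\ell=\{z=0\}$ and the point $o=(0:0:1)$. Sheaves on $\mathbb P^2$ and on $\ell$ are coherent and $\Gamma$-equivariant, and their morphisms and extensions are equivariant.

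Let $\rho_k$, $k\in Q_0$, be the irreducible representations of $\Gamma$. For a representation $U$ put $U_k=\operatorname{Hom}_\Gamma(\rho_k,U)$ and $u_k=\dim U_k$. Write $L\otimes\rho_k=\bigoplus_l\rho_l^{\oplus m_{kl}}$. The symmetric matrix $(m_{kl})$ is the adjacency matrix of the McKay graph, which is connected. Fix a nonempty subset $I\subseteq Q_0$ and a finite-dimensional representation $W$, with multiplicities $w=(w_k)$.

**The sheaves.** Choose idempotents $f_k\in\mathbb C\Gamma$ with $\mathbb C\Gamma f_k\cong\rho_k$, and put
$$S=\mathbb C[x,y,z]\rtimes\Gamma,\qquad \bar S=S/zS,\qquad e=\sum_{k\in I}f_k,\qquad A=eSe .$$
The standard description of the preprojective algebra $\Pi$ as a corner of $\bar S$ [CBH] identifies $A$ with the graded algebra $\Pi^\bullet_I=e_I\Pi[z]e_I$ of [GG].

Write $\operatorname{gr}$ for the category of finitely generated graded left modules, and $\operatorname{qgr}$ for its quotient by the finite-dimensional ones. By Serre's theorem, $\operatorname{qgr}S=\operatorname{Coh}_\Gamma\mathbb P^2$ and $\operatorname{qgr}\bar S=\operatorname{Coh}_\Gamma\ell$. By definition, $\operatorname{Coh}\mathbb P^2_I=\operatorname{qgr}A$ and $\operatorname{Coh}\mathbb P^1_I=\operatorname{qgr}(A/zA)$. The functor $M\mapsto eM$ induces exact functors
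$$\tau:\operatorname{Coh}_\Gamma\mathbb P^2\to\operatorname{Coh}\mathbb P^2_I,\qquad \tau_\ell:\operatorname{Coh}_\Gamma\ell\to\operatorname{Coh}\mathbb P^1_I .$$
Restriction $c^*$ from $\mathbb P^2_I$ to $\mathbb P^1_I$ is induced by $M\mapsto M/zM$, so $c^*\tau E=\tau_\ell(E|_\ell)$.

As in [GG], for $F\in\operatorname{Coh}\mathbb P^2_I$:

- $F$ is *torsion-free* if $F\cong\tau E$ for a torsion-free sheaf $E$ on $\mathbb P^2$.
- A *framing* of $F$ is an isomorphism $c^*F\cong\tau_\ell(W\otimes\mathcal O_\ell)$.
- $H^1(\mathbb P^2_I,F)=\operatorname{Ext}^1_{\operatorname{qgr}A}(A,F)$. This is an $I$-graded vector space, with components $f_kH^1(\mathbb P^2_I,F)=\operatorname{Ext}^1_{\operatorname{qgr}A}(Af_k,F)$.

For $v\in\mathbb N^{Q_0}$, let $\operatorname{Coh}^{\rm fr}\mathbb P^2_I(v|_I,W)$ be the set of isomorphism classes of framed torsion-free $F$ with $\dim f_kH^1(\mathbb P^2_I,F(-1))=v_k$ for all $k\in I$.

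**The quiver variety.** Let $\Pi^w$ be the preprojective algebra of the McKay graph with an extra vertex $\infty$, joined to each $k$ by $w_k$ edges. For a finite-dimensional $\Pi^w$-module $M$ put
$$\theta_I(M)=\sum_{k\in I}\dim M_k-\Big(\sum_{k\in I}v_k\Big)\dim M_\infty .$$
A nonzero $M$ is *stable* if $\theta_I(M)=0$ and $\theta_I>0$ on all nonzero proper submodules. The points of the quiver variety $\mathfrak M_{\theta_I}(v,w)$ are the isomorphism classes of direct sums of stable modules with total dimension vector $(1,v)$ [K].

**Theorem.** *Suppose that*
$$2v_k\ \ge\ w_k+\sum_l m_{kl}v_l\qquad\text{for all }k\notin I. \tag{1}$$
*Then there is a canonical bijection*
$$\mathfrak M_{\theta_I}(v,w)(\mathbb C)\ \xrightarrow{\ \sim\ }\ \operatorname{Coh}^{\rm fr}\mathbb P^2_I(v|_I,W).$$

If $w_k=0$ for $k\notin I$, then (1) says that $v$ is *sufficient* in the sense of [GG] (see Remark 2). That case is their main theorem [GG, Theorems 1.3 and 5.17].

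## 2. Previous work and what is new

For trivial $\Gamma$ the theorem is the classical ADHM description of framed sheaves, due to Barth, Donaldson and Nakajima [N, Chapter 2]. Its equivariant form, the case $I=Q_0$, is due to Varagnolo and Vasserot [VV]. Gammelgaard [G1] treated $I=\{0\}$. Rank-one versions in terms of Hilbert and Quot schemes appear in [CGGS1, CGGS2] and were completed by Craw and Yamagishi (see [GG, §1.3]). Later work studies cornering of quiver schemes [BG] and a derived form of the classical ADHM construction [G2].

The only proof of the general case that I know is the one in [GG]. It constructs a left adjoint $\tau^*$ of $\tau$ and follows framings and cohomology through it. It then modifies $\tau^*$ to a torsion-free inverse image, using the duality theory of [BGK]. The resulting quiver representation is in general only semistable. The proof therefore also compares quiver varieties with different dimension vectors, chooses lifts of points to a generic quiver variety, and proves independence of these choices using a functorial version of [VV].

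**What is new is the use of the largest torsion-free lift of a sheaf**, found inside the ordinary double dual. One Tor computation (Lemma 5) shows that the largest lifts correspond exactly to the stable modules. Both sides of the theorem thus have the same canonical representatives, and none of the steps listed above is needed. There are two further gains.

- The framing $W$ is arbitrary.
- We never lift points from $\mathfrak M_{\theta_I}(v,w)$ to $\mathfrak M_{\theta_{Q_0}}(v,w)$. Such lifts need not exist. For $\Gamma=\{\pm1\}$, $I=\{0\}$, $w=(1,0)$ and the sufficient vector $v=(0,1)$, the first variety is a point and the second is empty.

Some ingredients are known. Saturated sheaves are an instance of Gabriel's closed objects [Ga]. Passing to the stable summand, and bounding its dimension as in Lemma 6, come from [CGGS1] and [G1]. Lemma 5 refines the classical fact that an ADHM sheaf is locally free exactly when its datum is costable.

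The proof is in Section 4 and uses no result of [GG]. Like [GG], it uses the equivariant ADHM correspondence. For completeness we prove that as well, in the appendix.

## 3. Standard facts

**Serre quotients** [Ga, Chapter III]. An exact functor between abelian categories that has a fully faithful left adjoint identifies its target with the quotient by its kernel. In a quotient by $\mathcal K$, the morphisms from $G$ to $E$ are $\varinjlim\operatorname{Hom}(G',E/E')$, the limit being over subobjects with $G/G',E'\in\mathcal K$.

**Double duals** [OSS, Chapter II, §1]. A torsion-free sheaf $E$ on $\mathbb P^2$ embeds in $E^{\vee\vee}$, which is locally free, and $E^{\vee\vee}/E$ has finite length. An inclusion of torsion-free sheaves with finite-length cokernel induces an isomorphism of double duals.

**The McKay dictionary** [CB, CBH, VV]. A *datum* $D=(U,X,Y,\alpha,\beta)$ consists of a finite-dimensional representation $U$ of $\Gamma$ and equivariant maps
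$$\alpha:W\to U,\qquad \beta:U\to W,\qquad L\otimes U\to U,\quad x\otimes\xi\mapsto X\xi,\quad y\otimes\xi\mapsto Y\xi,$$
such that $[X,Y]+\alpha\beta=0$. Up to isomorphism, data are the same as $\Pi^w$-modules of dimension $(1,u)$, and modules vanishing at $\infty$ are the same as $\bar S$-modules.

The submodules of $D$ are given by subspaces $U'\subseteq U$ invariant under $\Gamma$, $X$ and $Y$. Those of dimension $1$ at $\infty$ correspond to $U'\supseteq\operatorname{im}\alpha$, and those vanishing at $\infty$ to $U'\subseteq\ker\beta$. Call $D$ *cyclic* if $\operatorname{im}\alpha$ generates $U$ under $X$ and $Y$.

**The ADHM correspondence.** Write $L\otimes U=U\oplus U$ using the basis $x,y$. A datum defines an equivariant complex
$$U\otimes\mathcal O(-1)\xrightarrow{\ a\ }(L\otimes U\oplus W)\otimes\mathcal O\xrightarrow{\ b\ }U\otimes\mathcal O(1), \tag{2}$$
$$a=(y-zY,\ zX-x,\ z\beta)^{T},\qquad b=(x-zX,\ y-zY,\ z\alpha).$$
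Put $E_D=\ker b/\operatorname{im}a$. A *framing* of a sheaf $E$ on $\mathbb P^2$ is an isomorphism $E|_\ell\cong W\otimes\mathcal O_\ell$. Setting $z=0$ in (2) gives a framing of $E_D$.

**Proposition A** ([N, VV]; proved in the appendix). *If $D$ is cyclic, then $a$ is injective, $b$ is surjective and $H^1(E_D(-1))\cong U$. The map $D\mapsto E_D$ is a bijection from isomorphism classes of cyclic data to isomorphism classes of framed torsion-free sheaves on $\mathbb P^2$.*

## 4. Proof of the theorem

### 4.1. What $\tau$ forgets

Let $T_k$ be the $\bar S$-module $\rho_k$ on which $x$ and $y$ act by zero. Let $\mathcal K$ be the category of finite-length sheaves on $\mathbb P^2$ whose composition factors are of the form $\rho_k\otimes\mathcal O_o$ with $k\notin I$. Since $z$ is invariant, twisting by $\mathcal O(1)$ does not change a sheaf supported at $o$.

**Lemma 1.** *A finitely generated $\bar S$-module $N$ with $eN=0$ has finite length, and its composition factors are among the $T_k$, $k\notin I$.*

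*Proof.* An element of finite order in $\mathrm{SL}_2(\mathbb C)$ with eigenvalue $1$ is the identity. So every point $p\ne0$ of $\mathbb C^2$ has a free orbit, and the quotient $\bigoplus_{g\in\Gamma}N/\mathfrak m_{gp}N$ of $N$ is a multiple of the regular representation. It is killed by $e\neq0$, so it vanishes. Thus $N$ is supported at the origin, and its $(x,y)$-adic filtration refines to a finite filtration with factors $T_k$. Finally, $eT_k=0$ means that $k\notin I$. ∎

**Lemma 2.** *The functor $\tau$ is the Serre quotient by $\mathcal K$, and $\tau_\ell$ is an equivalence.*

*Proof.* Both $S$ and $A$ are finite algebras over the noetherian ring $\mathbb C[x,y,z]^\Gamma$, so $M\mapsto eM$ is an exact functor $\operatorname{gr}S\to\operatorname{gr}A$. Its left adjoint $Se\otimes_A-$ is fully faithful, because $eSe\otimes_AN=N$. Hence $\operatorname{gr}A=\operatorname{gr}S/\{M:eM=0\}$, and
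$$\operatorname{qgr}A=\operatorname{gr}S/\{M:\dim eM<\infty\}=\operatorname{qgr}S/\ker\tau .$$
In the same way, $\tau_\ell$ is the quotient by its kernel.

After truncation, an object of either kernel is represented by a module $M$ with $eM=0$. For $\tau_\ell$, Lemma 1 shows that $M$ is finite-dimensional, so the kernel is zero. For $\tau$, apply Lemma 1 to $M/zM$ and to $M/(z-1)M$, which describe the sheaf on $\ell$ and on $\mathbb P^2\setminus\ell$. This gives $\ker\tau\subseteq\mathcal K$. Conversely, $\rho_k\otimes\mathcal O_o$ is represented by $\rho_k\otimes\mathbb C[z]$, which $e$ kills when $k\notin I$. ∎

A torsion-free sheaf $E$ has no nonzero subsheaf in $\mathcal K$. So for such $E$ and any $G$,
$$\operatorname{Hom}(\tau G,\tau E)=\varinjlim_{G/G'\in\mathcal K}\operatorname{Hom}(G',E). \tag{3}$$

**Lemma 3.** *If $E$ is torsion-free and $k\in I$, then $f_kH^1(\mathbb P^2_I,\tau E(-1))\cong H^1(E(-1))_k$.*

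*Proof.* Put $P=\rho_k\otimes\mathcal O(1)$. Then $\tau P=Af_k(1)$ and $\operatorname{Ext}^n(P,G)=H^n(G(-1))_k$. We must therefore show that
$$\tau:\operatorname{Ext}^1(P,E)\to\operatorname{Ext}^1(\tau P,\tau E)$$
is bijective. Since $k\in I$, all the functors $\operatorname{Ext}^n(P,-)$ vanish on $\mathcal K$. So they invert every morphism with kernel and cokernel in $\mathcal K$, and $P$ has no nonzero quotient in $\mathcal K$. The formula for morphisms in a Serre quotient now gives $\operatorname{Hom}(\tau P,\tau G)=\operatorname{Hom}(P,G)$ for all $G$. Thus splittings lift, which proves injectivity.

For surjectivity, take an extension $0\to\tau E\to\tau G\to\tau P\to0$. By (3), after shrinking $G$, the second map comes from a morphism $G\to P$. This is surjective, since its cokernel lies in $\mathcal K$. It defines a class $\eta\in\operatorname{Ext}^1(P,E')$, where $E'$ is its kernel. By (3) again, the resulting isomorphism $\tau E'\cong\tau E$ is represented by maps $E'\xleftarrow{s}E''\xrightarrow{t}E$ with kernels and cokernels in $\mathcal K$. The given extension is the image of $t_*s_*^{-1}\eta$. ∎

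### 4.2. The largest lift

Call a sheaf $E$ on $\mathbb P^2$ *saturated* if it is torsion-free and $E^{\vee\vee}/E$ has no nonzero subsheaf in $\mathcal K$.

**Lemma 4.** *The functor $\tau$ is an equivalence from saturated sheaves on $\mathbb P^2$ to torsion-free sheaves on $\mathbb P^2_I$. The same holds for framed sheaves.*

*Proof.* Let $E$ be torsion-free, and let $E^+\subseteq E^{\vee\vee}$ be the preimage of the largest subsheaf of $E^{\vee\vee}/E$ lying in $\mathcal K$. Then $\tau E^+\cong\tau E$, and $E^+$ is saturated because $\mathcal K$ is closed under extensions. This proves essential surjectivity.

Now let $G$ and $E$ be saturated, and let $G'\subseteq G$ with $G/G'\in\mathcal K$. A morphism $G'\to E$ extends uniquely to a morphism $G^{\vee\vee}=(G')^{\vee\vee}\to E^{\vee\vee}$. The image of $G$ in $E^{\vee\vee}/E$ is a quotient of $G/G'$, so it is zero. Hence $\operatorname{Hom}(G,E)=\operatorname{Hom}(G',E)$, and (3) gives full faithfulness.

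Since $\tau_\ell$ is an equivalence, framings of $E$ and of $\tau E$ correspond bijectively, and a morphism respects framings if and only if its image under $\tau$ does. ∎

### 4.3. Saturation and stability

Let $a(o)$ and $b(o)$ be the fibres at $o$ of the maps in (2). Note that $\ker a(o)=\ker X\cap\ker Y\cap\ker\beta$.

**Lemma 5.** *For a datum $D$ with $u|_I=v|_I$, the following are equivalent:*

(i) *$D$ is stable;*

(ii) *$D$ is cyclic and $\ker a(o)$ contains no $\rho_k$ with $k\notin I$;*

(iii) *$D$ is cyclic and $E_D$ is saturated.*

*Proof.* (i)⇔(ii). A submodule of dimension $1$ at $\infty$ has $\theta_I\le0$. A proper one exists exactly when $D$ is not cyclic. A submodule vanishing at $\infty$ has $\theta_I\ge0$, with equality exactly when $e$ kills it. By Lemma 1, a nonzero such submodule killed by $e$ exists exactly when $D$ contains some $T_k$ with $k\notin I$. Such a $T_k$ is a copy of $\rho_k$ in $\ker a(o)$.

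(ii)⇔(iii). Let $D$ be cyclic and put $E=E_D$. The Koszul resolution of $\mathcal O_o$ and the triviality of $\Lambda^2L$ identify the representation $\operatorname{Tor}_2(\mathcal O_o,E^{\vee\vee}/E)$ with the socle of $E^{\vee\vee}/E$ at $o$, that is, the part of the stalk killed by $x$ and $y$. So $E$ is saturated exactly when this representation contains no $\rho_k$ with $k\notin I$.

Now $E^{\vee\vee}$ is locally free, and $0\to U\otimes\mathcal O(-1)\to\ker b\to E\to0$ is a locally free resolution, in which $\ker b$ is a subbundle of the middle term of (2). Therefore
$$\operatorname{Tor}_2(\mathcal O_o,E^{\vee\vee}/E)\ \cong\ \operatorname{Tor}_1(\mathcal O_o,E)\ \cong\ \ker a(o)$$
as representations of $\Gamma$. ∎

**Lemma 6.** *Assume (1). A stable datum with $u|_I=v|_I$ has $u_k\le v_k$ for all $k$.*

*Proof.* Let $k\notin I$. In the complex
$$U_k\xrightarrow{a(o)}(L\otimes U)_k\oplus W_k\xrightarrow{b(o)}U_k$$
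the first map is injective by Lemma 5, and the second is surjective because $D$ is cyclic. So $2u_k\le w_k+\sum_lm_{kl}u_l$. By (1), the vector $d=u-v$ satisfies $2d_k\le\sum_lm_{kl}d_l$ for $k\notin I$. It vanishes on $I$.

Put $\delta_k=\dim\rho_k$, so that $\sum_lm_{kl}\delta_l=2\delta_k$. Suppose that $\lambda=\max_kd_k/\delta_k$ is positive. A vertex $k$ attaining this maximum is not in $I$, so
$$2\lambda\delta_k=2d_k\le\sum_lm_{kl}d_l\le\lambda\sum_lm_{kl}\delta_l=2\lambda\delta_k .$$
Hence every neighbour of $k$ attains the maximum too. By connectedness every vertex does, contradicting $I\ne\emptyset$. ∎

### 4.4. Conclusion

Represent a point of $\mathfrak M_{\theta_I}(v,w)$ by a direct sum of stable modules. Exactly one summand $D$ is nonzero at $\infty$. Every other summand has $\theta_I=0$, so it vanishes on $I$. Being stable, it is then simple, and by Lemma 1 it is some $T_k$ with $k\notin I$. The point is therefore
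$$D\oplus\bigoplus_{k\notin I}T_k^{\oplus(v_k-u_k)},$$
where $D$ is a stable datum with $u|_I=v|_I$, unique up to isomorphism. By Lemma 6, every such $D$ occurs. This gives the first of three bijections of isomorphism classes:
$$
\begin{aligned}
\mathfrak M_{\theta_I}(v,w)(\mathbb C)
&\ \cong\ \{\text{stable data } D \text{ with } u|_I=v|_I\}\\
&\ \cong\ \{\text{framed saturated } E \text{ with } \dim H^1(E(-1))_k=v_k \text{ for } k\in I\}\\
&\ \cong\ \operatorname{Coh}^{\rm fr}\mathbb P^2_I(v|_I,W).
\end{aligned}
$$
The second is $D\mapsto E_D$, which is bijective by Proposition A and Lemma 5. The third is $E\mapsto\tau E$, which is bijective by Lemmas 3 and 4. None of them involves a choice. This proves the theorem. ∎

## 5. Two remarks

**Remark 1 (the bijection is that of [GG]).** Let $F=\tau E_D$ be a framed sheaf as in the theorem, where $D$ is any cyclic datum lifting it. Let $N\subseteq D$ be the largest submodule vanishing on $I\cup\{\infty\}$. Then $D/N$ is stable, and it is the stable factor of $D$ that is nonzero at $\infty$.

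By Lemma 1, the complex (2) of $N$, formed with $W=0$, is an iterated extension of Koszul resolutions of sheaves $\rho_k\otimes\mathcal O_o$ with $k\notin I$. The long exact sequence of cohomology sheaves gives
$$0\to E_D\to E_{D/N}\to K\to0,\qquad K\in\mathcal K,$$
compatibly with the framings. So $F\cong\tau E_{D/N}$. Thus the inverse of our bijection can be computed from any torsion-free lift, by taking the stable factor of its datum. The map of [GG] does this for one particular lift.

**Remark 2 (multiple edges).** The sum over adjacent vertices in the definition of sufficiency in [GG] must count edges with multiplicity, as (1) does. This matters only for $\Gamma=\{\pm1\}$, where the statement would otherwise be false. Take $I=\{0\}$, $w=(1,0)$ and $v=(6,3)$. The ideal sheaf of six free orbits in $\mathbb C^2$ gives a framed sheaf. But the quiver variety is empty: a cyclic datum with $u=(6,u_1)$ and $u_1\le3$ would lie in a smooth quiver variety of dimension $12-2(6-u_1)^2<0$.

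## Appendix. Proof of Proposition A

This is a version of the classical monad argument of Horrocks and Barth (compare [N, OSS]).

**Data as complexes.** Call the direct sum of $W\otimes\mathcal O_\ell$, placed in the middle, and the short exact sequence
$$U\otimes\Big(\mathcal O_\ell(-1)\xrightarrow{(y,-x)^T}L\otimes\mathcal O_\ell\xrightarrow{(x,y)}\mathcal O_\ell(1)\Big)$$
the *standard complex*. Maps between the terms of (2) that restrict to it on $\ell$ have the form $a=(y-zY',\,zX'-x,\,z\beta)^T$ and $b=(x-zX,\,y-zY,\,z\alpha)$. Then
$$ba=xz(Y-Y')+yz(X'-X)+z^2(XY'-YX'+\alpha\beta).$$
So data are the same as equivariant complexes with the terms of (2) that are standard on $\ell$.

The map $b$ is surjective along $\ell$. It fails to be surjective at $(p:q:1)$ exactly when some nonzero $\xi\in U^*$ satisfies $\xi X=p\xi$, $\xi Y=q\xi$ and $\xi\alpha=0$. Such a $\xi$ kills the subspace $U'$ generated by $\operatorname{im}\alpha$. Conversely, if $U'\ne U$, then $X$ and $Y$ commute on $U/U'$, so such a $\xi$ exists for some $p,q$. Hence $b$ is surjective if and only if $D$ is cyclic.

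**From data to sheaves.** Let $D$ be cyclic. The map $a$ is injective on fibres along $\ell$, hence outside a finite set. So $a$ is injective, and $Q=\operatorname{coker}a$ is locally free outside a finite set. Since $Q$ has projective dimension at most $1$, it has positive depth at every closed point. It is therefore torsion-free. We have an exact sequence
$$0\to E\to Q\to U\otimes\mathcal O(1)\to0 \tag{4}$$
with $E=E_D$, so $E_D$ is torsion-free.

Call a sheaf *acyclic* if all its cohomology, including $H^0$, vanishes. Since $\mathcal O(-1)$ and $\mathcal O(-2)$ are acyclic, $Q(-1)$ is acyclic and $H^0(Q)=L\otimes U\oplus W$. In particular, the connecting map $U\to H^1(E_D(-1))$ of (4) is an isomorphism.

**From sheaves to data.** We use Castelnuovo–Mumford regularity [M, Lecture 14]. Call $G$ *regular* if $H^1(G(-1))=H^2(G(-2))=0$. A regular $G$ is globally generated and has no higher cohomology. Consequently the kernel $G'$ of the surjection $H^0(G)\otimes\mathcal O\to G$ is acyclic. For $n=1,2$, the twist $G'(-n)$ is acyclic whenever $G(-n)$ is.

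Let $E$ be framed and torsion-free. The sequences
$$0\to E(n-1)\to E(n)\to W\otimes\mathcal O_\ell(n)\to0$$
show that $H^0(E(n))$ is independent of $n\le-1$ and that $H^2(E(n))$ is independent of $n\ge-2$. These groups vanish for $n\ll0$ and $n\gg0$ respectively, hence throughout these ranges.

Put $U=H^1(E(-1))$. Extensions (4) are classified by their connecting maps in $\operatorname{Hom}_\Gamma(U,H^1(E(-1)))$. Take the one given by the identity. Then $Q(-1)$ is acyclic and $H^2(Q(-2))=0$, so $Q$ is regular, and both $Q'$ and $Q'(-1)$ are acyclic.

Thus $G=Q'(1)$ is regular, and $G'$, $G'(-1)$, $G'(-2)$ are all acyclic. So $G'$ is regular and has no sections, which forces $G'=0$. Hence $Q'=H^0(G)\otimes\mathcal O(-1)$, and $E$ is the cohomology of
$$H^0(G)\otimes\mathcal O(-1)\hookrightarrow H^0(Q)\otimes\mathcal O\twoheadrightarrow U\otimes\mathcal O(1). \tag{5}$$

All these sheaves are torsion-free, so the short exact sequences above remain exact on $\ell$. The restriction of (4) splits uniquely, because $\mathcal O_\ell(-1)$ is acyclic. Thus $Q|_\ell=U\otimes\mathcal O_\ell(1)\oplus W\otimes\mathcal O_\ell$. Since $Q(-1)$ is acyclic,
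$$H^0(Q)=H^0(Q|_\ell)=L\otimes U\oplus W .$$
The kernel $Q'|_\ell$ of the evaluation map of $Q|_\ell$ is then $U\otimes\mathcal O_\ell(-1)$, which identifies $H^0(G)$ with $U$. So (5) is standard on $\ell$, and it comes from a cyclic datum $D$ with $E_D\cong E$ as framed sheaves.

The isomorphism class of this datum depends only on that of the framed sheaf $E$. If we start from $E=E_D$ and identify $U$ with $H^1(E_D(-1))$ by the connecting map, the extension we take is $Q=\operatorname{coker}a$. Then (5) is the complex (2), with the same identifications on $\ell$ because the splitting is unique. So we recover $D$, and the two constructions are mutually inverse. ∎
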